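\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\CAT}{\operatorname{CAT}}


\begin{document}

\title[Busemann convex Ptolemy spaces]{An Elementary Proof that Busemann Convex
Ptolemy Spaces are $\CAT(0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foertsch, Lytchak and Schroeder showed that the $\CAT(0)$-spaces are exactly the
Busemann convex Ptolemy spaces. We give a short, self-contained proof. It consists
of the Ptolemy inequality for trapezoids and a maximum principle for functions of
one real variable.
\end{abstract}

\maketitle

\section{Introduction}

Write $|xy|$ for the distance between two points of a metric space $X$. One says
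that $X$ is Ptolemy if any four points $x,y,u,v\in X$ satisfy
\begin{equation}\label{eqn-ptolemy}
|xy|\,|uv| \;\le\; |xu|\,|yv| \,+\, |xv|\,|yu| .
\end{equation}

Schoenberg \cite{sch} proved that a norm with this property comes from an inner
product; for Riemannian and Finsler manifolds see \cite{bfw}. Foertsch, Lytchak and
Schroeder found geodesic Ptolemy spaces that are not even uniquely geodesic. On the
other hand, they obtained the following characterization \cite[Theorem 1.3]{fls}, in
which neither completeness nor local compactness is assumed.

\begin{Thm}\label{theo-main}
For a metric space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is a $\CAT(0)$-space.
\item $X$ is Busemann convex and Ptolemy.
\end{enumerate}
\end{Thm}

The substance of the theorem is that (2) implies (1). The proof in \cite{fls} passes
to an ultralimit of rescalings of $X$ and shows, by a uniqueness theorem for
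geodesics, that this limit is again Busemann convex. It then identifies sectors in
the limit with normed sectors, using a theorem of Hitzelberger and Lytchak \cite{hl},
and makes them Euclidean by Schoenberg's theorem. Finally it returns to $X$ through
a theory of weak angles. Kell's related characterization of $\CAT(0)$-spaces
\cite{kell} also goes through ultralimits and normed sectors.

The proof given here needs none of these tools. We rescale a single real function,
the distance from a point along a geodesic. The Ptolemy inequality for trapezoids
tells us two things about the limit function: it satisfies a three term inequality,
and, for all but countably many base points, it is asymptotic to a translate of
$|s|$. A maximum principle then shows that it is a Euclidean distance function, and
this is the required comparison. Schoenberg's theorem comes out as a special case
(Remark \ref{rem-schoenberg}).

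Some of the ideas have earlier sources. Rescaling at a point is the starting point
of \cite{fls} as well. First order expansions of the Ptolemy inequality for thin
quadrilaterals occur in \cite[Section 4]{fls} and \cite[Section 4]{ms}. The numbers
$h^\pm(t)$ below are values of two opposite Busemann functions, and the vanishing of
the sum of such functions is exploited in \cite{fs} and \cite{ms}. Inequality
(\ref{eqn-median}) is a metric form of Schoenberg's inequality
$4\|u\|\|v\|\le\|u+v\|^2+\|u-v\|^2$, and the bisection that ends the proof of Lemma
\ref{lem-rigidity} is modelled on the classical argument with the contact points of
an extremal ellipse (\cite{day}, \cite{sch}).

Section \ref{sec-prel} contains the definitions and the well-known implication
(1)$\Rightarrow$(2). The converse is proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-prel}

{\bf Busemann convexity:}
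A geodesic is a shortest path of constant speed, possibly zero. A geodesic space is
Busemann convex if $\la\mapsto|\alpha(\la)\beta(\la)|$ is a convex function whenever
$\alpha$ and $\beta$ are geodesics on a common interval. We only use the following
consequence, which also shows that geodesics are determined by their endpoints.
\begin{description}
\item[(B)] If $\alpha(0)=\beta(0)$, then $|\alpha(\la)\beta(\la)|/\la$ is
non-decreasing in $\la>0$.
\end{description}

\medskip
{\bf Midpoints:}
If $m$ is a midpoint of $x$ and $y$ in a Ptolemy space, then (\ref{eqn-ptolemy}) for
$x,y,z,m$ gives
\begin{equation}\label{eqn-convex}
2\,|zm|\;\le\;|zx|+|zy| \qquad\text{for all } z .
\end{equation}

\medskip
{\bf The $\CAT(0)$ condition:}
A geodesic space is $\CAT(0)$ if and only if in each geodesic triangle the distances
from a vertex to the points of the opposite side are at most those in the Euclidean
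comparison triangle \cite[II.1.7]{bh}. Written out, this says that
\begin{equation}\label{eqn-cat}
|zq|^2\;\le\;(1-\la)\,|zx|^2+\la\,|zy|^2-\la(1-\la)\,|xy|^2
\end{equation}
for every point $z$ and every point $q$ on a geodesic from $x$ to $y$, where
$|xq|=\la|xy|$.

\medskip
{\bf The implication (1)$\Rightarrow$(2):}
$\CAT(0)$-spaces are Busemann convex by \cite[II.2.2]{bh}. For completeness we recall
why they are Ptolemy (compare \cite[Theorem 4.9]{st} and \cite{ann}). We may assume
that $x,y,u,v$ are distinct. Let $p$ and $q$ be the points at parameters
$s,t\in(0,1)$ on the geodesics from $x$ to $y$ and from $u$ to $v$. Estimating
$0\le|pq|^2$ by three applications of (\ref{eqn-cat}) gives
\begin{align*}
s(1-s)|xy|^2+t(1-t)|uv|^2\;\le\;{}&(1-s)(1-t)|xu|^2+st|yv|^2\\
&+(1-s)t|xv|^2+s(1-t)|yu|^2 .
\end{align*}
Choose $s,t$ so that the first two terms on the right are equal, and so are the last
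two; this just prescribes the product and the quotient of $\frac{s}{1-s}$ and
$\frac{t}{1-t}$. With $w=2\sqrt{s(1-s)t(1-t)}$, the right side then equals
$w(|xu||yv|+|xv||yu|)$, while the left side is at least $w|xy||uv|$.

\section{Proof of Theorem \ref{theo-main}}\label{sec-proof}

From now on $X$ is Busemann convex and Ptolemy.

\subsection{A trapezoid inequality}

Given a point $p\in X$, called the apex, and $\la\in[0,1]$, let $x_\la$ be the point
on the geodesic from $p$ to $x$ with $|px_\la|=\la|px|$. The Ptolemy inequality gives
$|x_\la y|\,|xy_\la|\le|x_\la y_\la|\,|xy|+|xx_\la|\,|yy_\la|$, and (B) gives
$|x_\la y_\la|\le\la|xy|$. Hence
\begin{equation}\label{eqn-trapezoid}
|x_\la y|\,|xy_\la|\;\le\;\la\,|xy|^2+(1-\la)^2\,|px|\,|py| .
\end{equation}
This is an equality for $\la=0$ and for $\la=1$. We use it near $\la=0$ in the next
lemma, and near $\la=1$ in Subsection \ref{subsec-proof}.

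\begin{Lem}\label{lem-median}
If $m$ is the midpoint of $x$ and $y$, then for all $z\in X$
\begin{equation}\label{eqn-median}
2\,|xy|\,|zm|\;\le\;|zx|^2+|zy|^2 .
\end{equation}
\end{Lem}

\begin{proof}
Take $m$ as the apex, put $a=|mx|=|my|$ and $b=|mz|$, and let $\la\to0$. Both
$|x_\la z|-b$ and $|xz_\la|-a$ are $O(\la)$, so their product is $O(\la^2)$.
Multiplying out and using (\ref{eqn-trapezoid}), we get
\[
a\,|x_\la z|+b\,|xz_\la|-ab\;=\;|x_\la z|\,|xz_\la|+O(\la^2)
\;\le\;\la|zx|^2+(1-2\la)\,ab+O(\la^2).
\]
Add the same inequality for $y$. Since $m$ is the midpoint of $x_\la$ and $y_\la$, we
have $|x_\la z|+|y_\la z|\ge2b$ by (\ref{eqn-convex}). The triangle inequality gives
$|xz_\la|+|yz_\la|\ge2a$. Therefore
\[
2ab\;\le\;2ab+\la\,\big(|zx|^2+|zy|^2-4ab\big)+O(\la^2),
\]
and the coefficient of $\la$ must be non-negative.
\end{proof}

\subsection{A maximum principle on the line}

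\begin{Lem}\label{lem-rigidity}
Let $\rho:\R\to[0,\infty)$ be a $1$-Lipschitz function with
\begin{equation}\label{eqn-three-term}
4a\,\rho(s)\;\le\;\rho(s-a)^2+\rho(s+a)^2\qquad\text{for all } s\in\R,\ a\ge0 .
\end{equation}
If $\rho(s)-|s+h|\to0$ as $|s|\to\infty$ for some $h\in\R$, then
$\rho(s)^2-(s+h)^2$ is constant.
\end{Lem}

\begin{proof}
After a translation we may assume $h=0$. Put $c=\rho(0)$. On either half-line
$\rho(s)-|s|$ is a non-increasing function of $|s|$, so $0\le\rho(s)-|s|\le c$. The
function $f(s)=\rho(s)^2-s^2$ is thus continuous, non-negative and $o(|s|)$ at
infinity. With $s^\pm=s\pm\rho(s)$, inequality (\ref{eqn-three-term}) for
$a=\rho(s)$ reads
\begin{equation}\label{eqn-mean}
2f(s)\;\le\;f(s^-)+f(s^+).
\end{equation}

We first show that $M=\max_{[-c,c]}f$ is the maximum of $f$ on $\R$. One of the
points $s^\pm$ has modulus $\rho(s)-|s|\le c$. The other one, call it $s_1$, has
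modulus $\rho(s)+|s|\le2|s|+c$. So (\ref{eqn-mean}) gives
$f(s)-M\le\frac12(f(s_1)-M)$, where $|s_1|+c\le2(|s|+c)$. Repeating this $n$ times,
we find points $s_n$ with
\[
f(s)-M\;\le\;2^{-n}\big(f(s_n)-M\big)\qquad\text{and}\qquad|s_n|\le2^n(|s|+c).
\]
As $f(s_n)=o(2^n)$, it follows that $f(s)\le M$.

If $M=0$, we are done. Let $M>0$. By (\ref{eqn-mean}), the non-empty closed set
$K=\{f=M\}$ contains $s^\pm$ whenever it contains $s$. Write $s\in K$ as
$\sqrt M\cot\theta$ with $0<\theta<\pi$. Then $\rho(s)=\sqrt M/\sin\theta$, and so
\[
s^+=\sqrt M\,\cot\frac{\theta}{2},\qquad s^-=\sqrt M\,\cot\frac{\theta+\pi}{2}.
\]
By induction, $K$ contains $\sqrt M\cot\big((\theta+k\pi)/2^n\big)$ for all $n$ and
all integers $0\le k<2^n$. These points are dense, hence $K=\R$.
\end{proof}

\subsection{Proof of the implication (2)$\Rightarrow$(1)}\label{subsec-proof}

Let $\ga:[0,L]\to X$ be a unit speed geodesic with $L>0$, let $z\in X$, and put
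$r(t)=|z\ga(t)|$. We have to verify (\ref{eqn-cat}) for $z$ and $\ga$.

\medskip
{\bf Rescaling:}
For $t\in(0,L)$ let $\sigma_t:[0,1]\to X$ be the geodesic from $\ga(t)$ to $z$, and
define
\[
\rho_t(s)\;=\;\lim_{\ep\searrow0}\frac{|\sigma_t(\ep)\,\ga(t+\ep s)|}{\ep},
\qquad s\in\R .
\]
By (B) the limit exists, and
\begin{equation}\label{eqn-below}
\ep\,\rho_t(s)\;\le\;|\sigma_t(\ep)\,\ga(t+\ep s)|
\qquad\text{if } 0<\ep\le1 \text{ and } t+\ep s\in[0,L].
\end{equation}
We have $\rho_t(0)=r(t)$. By the triangle inequality, $\rho_t$ is $1$-Lipschitz and
$\rho_t(s)+\rho_t(-s)\ge2s$. Moreover, $\rho_t$ satisfies (\ref{eqn-three-term}):
apply Lemma \ref{lem-median} to the point $\sigma_t(\ep)$ and the pair
$\ga(t+\ep(s\pm a))$, divide by $\ep^2$ and let $\ep\to0$.

\medskip
{\bf Asymptotes:}
For $s\ge0$ the two functions $\rho_t(\pm s)-s$ are non-increasing, and their sum is
non-negative. So they decrease to finite limits $h^\pm(t)$ as $s\to\infty$, and
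$-h^-(t)\le h^+(t)$. We claim that equality holds for all but countably many $t$.

Let $0<t<u<L$ and $\delta=u-t$. Inequality (\ref{eqn-below}), at $t$ with
$s=\delta/\ep$ and at $u$ with $s=-\delta/\ep$, gives
\[
\delta+\ep h^+(t)\le|\sigma_t(\ep)\,\ga(u)|,\qquad
\delta+\ep h^-(u)\le|\ga(t)\,\sigma_u(\ep)| .
\]
For small $\ep$ both left sides are positive. We multiply the two inequalities and
apply (\ref{eqn-trapezoid}) to $\ga(t)$ and $\ga(u)$, with apex $z$ and $\la=1-\ep$:
\[
\big(\delta+\ep h^+(t)\big)\big(\delta+\ep h^-(u)\big)
\;\le\;(1-\ep)\,\delta^2+\ep^2\,r(t)\,r(u).
\]
The terms of first order in $\ep$ show that $h^+(t)+h^-(u)\le-\delta$, and in
particular $h^+(t)<-h^-(u)$. The intervals $[-h^-(t),h^+(t)]$, $t\in(0,L)$, are
therefore pairwise disjoint. Only countably many of them can have positive length,
which proves the claim.

\medskip
{\bf Comparison:}
Fix $t$ with $-h^-(t)=h^+(t)=:h$. Then $\rho_t(s)-|s+h|\to0$ as $|s|\to\infty$, so
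Lemma \ref{lem-rigidity} applies to $\rho_t$. Together with (\ref{eqn-below}) for
$\ep=1$ it yields
\[
r(t+s)^2\;\ge\;\rho_t(s)^2\;=\;r(t)^2+2hs+s^2\qquad\text{whenever } t+s\in[0,L].
\]
Put $\la=t/L$, and add the inequalities for $s=-t$ and $s=L-t$ with the weights
$1-\la$ and $\la$. The terms containing $h$ cancel, and we obtain
\[
(1-\la)\,r(0)^2+\la\,r(L)^2\;\ge\;r(t)^2+\la(1-\la)\,L^2 .
\]
This holds for a dense set of $t$, hence by continuity for all $t\in[0,L]$. It is
inequality (\ref{eqn-cat}), so $X$ is a $\CAT(0)$-space.
\hfill$\Box$

\begin{Rem}
The exceptional parameters do occur. If $X$ is a tripod, $\ga$ runs through two of
its legs and $z$ is the tip of the third, then at the branch point
$\rho_t(s)=r(t)+|s|$ and $h^+(t)=h^-(t)=r(t)>0$.
\end{Rem}

\begin{Rem}\label{rem-schoenberg}
In any normed space, straight segments satisfy (B). If the space is Ptolemy, the
proof above applies word for word with straight segments in place of geodesics, and
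(\ref{eqn-cat}) for $\la=\frac12$ gives $\|u+v\|^2+\|u-v\|^2\le2\|u\|^2+2\|v\|^2$.
Replacing $u,v$ by $u+v,u-v$ reverses this inequality. Thus the parallelogram law
holds, and we recover the theorem of Schoenberg.
\end{Rem}

\end{document}
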